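\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Aut}{Aut}

\title{Face Numbers of Birkhoff Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The doubly stochastic $(n\times n)$-matrices form the Birkhoff polytope $\B_n$. We determine the
  number $f_d(\B_n)$ of its $d$-dimensional faces for all $n$ and $d$.

  The generating function of these numbers is an explicit transform of a sum over integer
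  partitions, the tau function of the Toda equation for Hurwitz numbers. This gives a polynomial
  time algorithm for the $f$-vector. The method also yields all flag numbers of $\B_n$, and an exact
  formula for the probability that a random bipartite graph has a perfect matching.

  We further find the asymptotic value of $f_d(\B_n)$ for $d=o(\sqrt n)$, for $d$ proportional to
  $n$, and for $d\ge 5n\log n$, and we show that the $f$-vector is unimodal for large $n$.
\end{abstract}

\maketitle

\section{Introduction}

A real $(n\times n)$-matrix is doubly stochastic if it has no negative entry and every row and every
column adds up to $1$. These matrices form the \emph{Birkhoff polytope} $\B_n$. Its dimension is
$(n-1)^2$, its vertices are the $n!$ permutation matrices, and for $n\ge 3$ each of the $n^2$ entries
defines a facet. The edges were counted by Balinski and Russakoff~\cite{BR}.

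The first combinatorial invariant of a polytope is its $f$-vector, which lists the number $f_d$ of
faces in each dimension $d$. For $\B_n$ no formula for it has been available. Paffenholz points to
this gap at the beginning of his study of the combinatorial types of faces~\cite{Paf}, and De Loera
and Kim record it for transportation polytopes in general~\cite[Sec.~2.2]{DK}.

In this paper we determine the complete $f$-vector of every Birkhoff polytope. For an integer
partition $\mu$ let $H(\mu)$ be the product of its hook lengths and $\cont(\mu)$ the sum of its
contents. Put $q=1+z$ and
\begin{align}\label{eq:tau}
  \tau(\lambda)\ :=\ \sum_{\mu}\frac{q^{\cont(\mu)}}{H(\mu)^2}\,\lambda^{|\mu|}\,,\qquad\qquad
  \sum_{n\ge0}b_n\lambda^n\ :=\ \frac{\tau(\lambda)}{\tau(q\lambda)}\,.
\end{align}
Our main result (Theorem~\ref{thm:main}) is the identity of formal power series
\begin{align*}
  \sum_{n,d\ge0} f_d(\B_n)\,z^d\,\frac{x^n}{n!^2}\ =\
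  \Bigg(\sum_{n\ge0}q^{\binom n2}\,b_n\,\frac{x^n}{z^{2n}}\Bigg)^{-z}.
\end{align*}
It turns into three short recurrences that compute the $f$-vector in time polynomial in $n$
(Corollary~\ref{cor:rec}), and it extends to chains of faces (Corollary~\ref{cor:flags}). On the way
we show that $\tau(q\lambda)/\tau(\lambda)$ counts the bipartite graphs that have a perfect matching
(Theorem~\ref{thm:matchable}).

We then let $n$ tend to infinity. From the exact formula we derive that
\begin{align*}
  f_d(\B_n)\ \sim\ e\,\gamma_d\;n!^2\,\frac{n^{3d-4}}{(3d-4)!}\qquad\text{for }2\le d=o(\sqrt n)\,,
\end{align*}
with explicit rational constants $\gamma_2=\frac16$, $\gamma_3=\frac12$, $\gamma_4=\frac{71}{18},
\ldots$ (Theorem~\ref{thm:small}). A probabilistic argument gives the asymptotic value for $d$
proportional to $n$ (Theorem~\ref{thm:linear}). An elementary one covers $d\ge5n\log n$ and shows
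that the $f$-vector is unimodal for large $n$ (Theorem~\ref{thm:large}). In the two gaps between
these ranges we do not obtain an asymptotic equivalent.

As in~\cite{BS,Paf} we represent faces by bipartite graphs, see Section~\ref{sec:background}. The
key step is in Section~\ref{sec:matchable}. We write the Dulmage--Mendelsohn decomposition as a
triangular factorization of $e^Ye^X$ in variables with $YX=qXY$. Its diagonal factor counts the
graphs with a perfect matching, and it satisfies a Toda equation that can be solved in closed form.
Section~\ref{sec:fvector} passes from these graphs to faces.

The structure of individual faces of $\B_n$ was studied by Brualdi and Gibson~\cite{BG}, Billera and
Sarangarajan~\cite{BS}, and Paffenholz~\cite{Paf}. The enumerative result closest to ours is due to
Pak~\cite{Pak}. He found a recurrence for the $f$-vector of the central transportation polytope of
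size $n\times(n+1)$. That polytope is simple, whereas $\B_n$ is highly degenerate.

The series $\tau$ counts branched coverings of the sphere. Its Toda equation was predicted by
Pandharipande~\cite{Pan} and proved by Okounkov~\cite{Ok}. Deriving Toda equations from a triangular
factorization is a standard device, see Ueno and Takasaki~\cite{UT}. Our use of $q$-commuting
variables follows Reineke~\cite{Re}, and Lemma~\ref{lem:DM} is a coarse form of his
Harder--Narasimhan recursion for quiver representations. Lemma~\ref{lem:inverse} adapts Robinson's
inclusion-exclusion for digraphs~\cite{Ro}; for quivers see Mozgovoy and Reineke~\cite{MR}. These
general results would also lead to recursions for the face numbers, although we have not seen this
carried out. To our knowledge the closed formulas and the asymptotic results are new.
Section~\ref{sec:asymptotics} uses Wright's method of kernels~\cite{Wr} and a theorem of
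Frieze~\cite{Fr}. Theorem~\ref{thm:linear} is an analogue of the asymptotic count of strongly
connected digraphs by P\'erez-Gim\'enez and Wormald~\cite{PW} and Pittel~\cite{Pi}.

\section{Background and Basic Definitions}
\label{sec:background}

\subsection{Face graphs}

Our graphs are bipartite, with an \emph{upper layer} $U$ and a \emph{lower layer} $V$ of labeled
nodes. They are simple unless we call them multigraphs. We write $|G|$ for the number of edges of
$G$, $k(G)$ for the number of its components, and $\N(S)$ for the set of neighbors of a set $S$ of
nodes. A graph is \emph{matchable} if it has a perfect matching. It is a \emph{face graph} if, in
addition, each edge lies in a perfect matching. The graph without nodes is a face graph, and $\B_0$
is a point.

To a face of $\B_n$ we assign the graph of all positions $(i,j)$ at which some matrix in the face is
non-zero.
\begin{theorem}[\cite{BG,BS}, see also {\cite[Sec.~2.2]{Paf}}]\label{thm:faces}
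  This is an isomorphism from the poset of non-empty faces of $\B_n$ to the poset of face graphs
  with $n$ nodes in each layer. The face with graph $G$ has dimension $|G|-2n+k(G)$.
\end{theorem}
We also call this number the dimension of $G$. Every facet of the face is cut out by the vanishing
of one entry, so the face has at most $|G|$ facets.

Let $G$ be matchable. Fix a perfect matching, orient its edges in both directions, and orient all
other edges from $U$ to $V$. An edge lies in some perfect matching if and only if its ends are in the
same strong component. Hence the subgraphs induced on the strong components do not depend on the
matching. We call them the \emph{blocks} of $G$. They are connected face graphs, and $G$ is a face
graph if and only if no edge joins two blocks. A set $S\subseteq U$ satisfies $|\N(S)|=|S|$ if and
only if it is the upper layer of a union of blocks that no arc leaves. A single block with this
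property is a \emph{sink}. For these standard facts see~\cite[Ch.~4]{LP}.

We need three consequences. Let both layers have $n$ nodes.
\begin{enumerate}
\item An \emph{obstruction} is a non-empty proper subset $S$ of a layer with $|\N(S)|\le|S|$. For
  $n\ge2$ a graph is a connected face graph if and only if it has no obstruction. If $S$ is an
  obstruction and $T\supseteq\N(S)$ is a subset of the other layer with $|T|=|S|$, then the
  complement of $T$ in that layer is an obstruction of size $n-|S|$.
\item Arrange $j\ge2$ components of a face graph in a cycle, and join an upper node of each to a
  lower node of the next. This \emph{circular connection} (cf.~\cite[Sec.~5.2]{Paf}) merges them
  into one block. The result is a face graph whose dimension is larger by one. The same holds if we
  add an edge inside a component.
\item Let $G$ be a multigraph of minimum degree at least $2$, and $v$ a node of degree $2$ with two
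  distinct neighbors. The \emph{reduction} at $v$ contracts both edges at $v$. It induces a
  bijection on perfect matchings, and $G$ is a face multigraph if and only if its reduction is.
\end{enumerate}

Let $\kappa(n,d)$ be the number of connected face graphs of dimension $d$ with $n\ge1$ nodes in each
layer, and put
\begin{align*}
  E_d(x)\ :=\ \sum_{n\ge1}\kappa(n,d)\frac{x^n}{n!^2}\,,\qquad\qquad
  E\ :=\ \sum_{d\ge0}z^{d-1}E_d(x)\,.
\end{align*}
The connected face graphs of dimension $0$ and $1$ are the single edge and the cycles, so $E_0=x$ and
$E_1=\sum_{n\ge2}x^n/(2n)$. By Theorem~\ref{thm:faces} and the exponential formula,
\begin{align}\label{eq:exp}
  \sum_{n\ge0}\frac{x^n}{n!^2}\sum_{G}t^{k(G)}z^{|G|-2n}\ =\ \exp(tE)\,,
\end{align}
where $G$ runs over the face graphs with $n$ nodes in each layer.

\subsection{Partitions}

Throughout, $q=1+z$ is an indeterminate and $D:=\lambda\,\frac{d}{d\lambda}$. The \emph{content} of
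the box in row $i$ and column $j$ of a partition is $j-i$. The series $\tau$ of~\eqref{eq:tau} begins
with $1+\lambda+\frac14(q+q^{-1})\lambda^2$. We include a short proof of its Toda equation, based on
the classical solution by Hankel determinants.

\begin{theorem}[Okounkov~\cite{Ok}]\label{thm:toda}
  $D^2\log\tau(\lambda)=\lambda\,\tau(q\lambda)\,\tau(\lambda/q)/\tau(\lambda)^2$.
\end{theorem}
\begin{proof}
  Let $\psi:=\sum_{k\ge0}q^{\binom k2}\lambda^k/k!^2$ and $\Delta_N:=\det(D^{i+j}\psi)_{0\le i,j<N}$.
  The Cauchy--Binet formula gives
  \begin{align*}
    \Delta_N\ =\ \sum_{k_1>\dots>k_N\ge0}\ \prod_{i<j}(k_i-k_j)^2\,
    \prod_i\frac{q^{\binom{k_i}2}\lambda^{k_i}}{k_i!^2}\,.
  \end{align*}
  Write $k_i=\mu_i+N-i$. Then $\prod_{i<j}(k_i-k_j)/\prod_ik_i!=1/H(\mu)$ and
  $\sum_i\binom{k_i}2=\binom N3+\cont(\mu)+(N-1)|\mu|$. Hence
  $\Delta_N=q^{\binom N3}\lambda^{\binom N2}\tau_N(q^{N-1}\lambda)$, where $\tau_N$ is the part of
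  $\tau$ coming from partitions with at most $N$ rows. The Desnanot--Jacobi identity
  $\Delta_ND^2\Delta_N-(D\Delta_N)^2=\Delta_{N+1}\Delta_{N-1}$ now reads
  $D^2\log\tau_N=\lambda\,\tau_{N+1}(q\lambda)\tau_{N-1}(\lambda/q)/\tau_N(\lambda)^2$. Let
  $N\to\infty$.
\end{proof}

\section{Graphs with a Perfect Matching}
\label{sec:matchable}

We work in the algebra of formal series $\sum_{a,b\ge0}\alpha_{ab}X^aY^b$ over $\Q(q)$ with the
relation $YX=qXY$. The \emph{series} of a class $\mathcal C$ of graphs that is closed under
relabeling is
\begin{align*}
  \sum_{a,b\ge0}\ \sum_{G}z^{|G|}\,\frac{X^aY^b}{a!\,b!}\,,
\end{align*}
where $G$ runs over the graphs in $\mathcal C$ with $U=\{1,\ldots,a\}$ and $V=\{1,\ldots,b\}$. The
series of all graphs is $\sum q^{ab}X^aY^b/(a!\,b!)=e^Ye^X$.

A \emph{split} of $G$ is a pair of sets $S\subseteq U$, $T\subseteq V$ with $\N(S)\subseteq T$. Its
\emph{first piece} is the graph induced on $S\cup T$, and its \emph{second piece} is the graph
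induced on the remaining nodes.

\begin{lemma}\label{lem:product}
  The product of the series of $\mathcal C$ and $\mathcal C'$ counts graphs together with a split
  whose first piece is in $\mathcal C$ and whose second piece is in $\mathcal C'$.
\end{lemma}
\begin{proof}
  Given the two pieces, we are free to choose any set of edges between $U\setminus S$ and $T$. If
  these sets have $a'$ and $b$ elements, then the choices have total weight $q^{a'b}$. This is the
  factor in $X^aY^b\cdot X^{a'}Y^{b'}=q^{a'b}X^{a+a'}Y^{b+b'}$. The factorials account for the choice
  of $S$ and $T$.
\end{proof}

For $S\subseteq U$ let $\delta(S):=|S|-|\N(S)|$. We consider three classes of graphs.
\begin{itemize}
\item[$\mathcal L$:] $\N(U)=V$, and $U$ is the only set that maximizes $\delta$.
\item[$\mathcal M$:] $\N(U)=V$, and both $\varnothing$ and $U$ maximize $\delta$.
\item[$\mathcal R$:] $\varnothing$ is the only set that maximizes $\delta$.
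\end{itemize}
By Hall's theorem $\mathcal M$ is the class of matchable graphs. Let $L$, $M$, $R$ be the three
series, and define the \emph{degree} of $X^aY^b$ to be $a-b$. All terms of $L-1$ have positive degree,
all terms of $M$ have degree $0$, and all terms of $R-1$ have negative degree. The next lemma
expresses the decomposition of Dulmage and Mendelsohn~\cite{DM}.

\begin{lemma}\label{lem:DM}
  $e^Ye^X=L\,M\,R$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:product} we have to show that every graph has exactly one pair of nested splits
  $(S_1,T_1)\subseteq(S_2,T_2)$ whose three pieces lie in $\mathcal L$, $\mathcal M$, $\mathcal R$,
  in this order. Let $\delta_1,\delta_2,\delta_3$ be the functions $\delta$ of the pieces.

  The function $\delta$ is supermodular, so the sets that maximize it are closed under union and
  intersection. Let $S_1$ be the smallest and $S_2$ the largest of them, and $T_i:=\N(S_i)$. Then
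  $\delta_1(S)=\delta(S)$, $\delta_2(S)=\delta(S_1\cup S)-\delta(S_1)$, and
  $\delta_3(S)=\delta(S_2\cup S)-\delta(S_2)$. So the pieces lie in the required classes.

  Conversely, take any such pair of splits. Then $T_i=\N(S_i)$, and every $S\subseteq U$ satisfies
  \begin{align*}
    \delta(S)\ \le\ \delta_1(S\cap S_1)+\delta_2\big(S\cap(S_2\setminus S_1)\big)
    +\delta_3(S\setminus S_2)\ \le\ \delta(S_1)\ =\ \delta(S_2)\,.
  \end{align*}
  Equality forces $S_1\subseteq S\subseteq S_2$. Hence $S_1$ and $S_2$ are the sets chosen above.
\end{proof}

Put $\lambda:=XY$. Then $\lambda^n=q^{\binom n2}X^nY^n$, so the series of degree $0$ are exactly the
power series in $\lambda$. In particular they commute with each other. For any such series $h$ we
have
\begin{align}\label{eq:commute}
  X\,h(\lambda)\ =\ h(\lambda/q)\,X\,,\qquad\qquad Y\,h(\lambda)\ =\ h(q\lambda)\,Y\,.
\end{align}
Let $m_n:=\sum_Gz^{|G|}$, where $G$ runs over the matchable graphs with $n$ nodes in each layer.

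\begin{theorem}\label{thm:matchable}
  The series of the matchable graphs is
  \begin{align*}
    M\ =\ \sum_{n\ge0}q^{-\binom n2}\,m_n\,\frac{\lambda^n}{n!^2}\ =\
    \frac{\tau(q\lambda)}{\tau(\lambda)}\,.
  \end{align*}
\end{theorem}
\begin{proof}
  Let $\partial_X$ and $\partial_Y$ multiply $X^aY^b$ by $a$ and by $b$, respectively. Both maps are
  derivations, preserve degrees, and act as $D$ in degree $0$. The series $W:=e^Ye^X$ satisfies
  $\partial_XW=WX$ and $\partial_YW=YW$. We insert $W=LMR$ and multiply by $L^{-1}$ on the left and by
  $R^{-1}M^{-1}$ on the right. This gives
  \begin{align*}
    L^{-1}\partial_XL+(DM)M^{-1}+M(\partial_XR)R^{-1}M^{-1}\ &=\ MRXR^{-1}M^{-1}\,,\\
    L^{-1}\partial_YL+(DM)M^{-1}+M(\partial_YR)R^{-1}M^{-1}\ &=\ L^{-1}YL\,.
  \end{align*}
  In both lines the three summands on the left have positive, zero, and negative degrees. Let $L_1$
  be the part of $L$ of degree $1$. We compare the parts of degree $1$ in the first line and those of
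  degree $0$ in the second, and obtain
  \begin{align}\label{eq:lax}
    \partial_XL_1\ =\ MXM^{-1}\,,\qquad\qquad D\log M\ =\ YL_1-L_1Y\,.
  \end{align}
  Now apply $\partial_X$ to the second equation and insert the first. By~\eqref{eq:commute},
  \begin{align*}
    D^2\log M\ =\ YMXM^{-1}-MXM^{-1}Y\ =\
    q\lambda\,\frac{M(q\lambda)}{M(\lambda)}-\lambda\,\frac{M(\lambda)}{M(\lambda/q)}\,.
  \end{align*}
  The coefficient of $\lambda^n$ on the right involves only lower coefficients of $M$. Hence this
  equation has a unique solution with constant term $1$. Subtracting Theorem~\ref{thm:toda} at
  $\lambda$ from the same identity at $q\lambda$ shows that $\tau(q\lambda)/\tau(\lambda)$ is such a
  solution.
\end{proof}

\begin{corollary}
  Keep each edge of $K_{n,n}$ independently with probability $p<1$, and let $q=1/(1-p)$. The
  resulting graph has a perfect matching with probability
  \begin{align*}
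    n!^2\;q^{-\binom{n+1}2}\;[\lambda^n]\,\frac{\tau(q\lambda)}{\tau(\lambda)}\,.
  \end{align*}
\end{corollary}
\begin{proof}
  A graph $G$ occurs with probability $z^{|G|}q^{-n^2}$.
\end{proof}

\section{The $f$-Vector of $\B_n$}
\label{sec:fvector}

We pass from matchable graphs to face graphs by inclusion-exclusion over sinks. A \emph{weight} is a
function $\omega$ on matchable graphs that is invariant under relabeling, and whose value at $G$ is
the product of its values at the blocks of $G$. Let $M_\omega$ be the series of the matchable graphs
with each $G$ counted $\omega(G)$ times. Let $P_\omega$ be the series of the face graphs with each $G$
counted $(-1)^{k(G)}\omega(G)$ times.

\begin{lemma}\label{lem:inverse}
  $P_\omega M_\omega=1$.
\end{lemma}
\begin{proof}
  The product counts graphs $G$ with a split whose first piece is a face graph and whose second piece
  is matchable. Such a graph $G$ is matchable. The first piece is a union of blocks that no arc
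  leaves, and no edge joins two of these blocks. So it is a union of sinks. Conversely, any set of
  $j$ sinks of a matchable graph $G$ defines such a split, and it is counted $(-1)^j\omega(G)$ times.
  If $G$ has a node, then it has a sink, and these contributions cancel.
\end{proof}

Let $F_n:=\sum_{d\ge0}f_d(\B_n)z^d$. Here $\B_n$ counts as a face of itself. We can now prove our
main result.

\begin{theorem}\label{thm:main}
  Let $b_n$ be the coefficient of $\lambda^n$ in $\tau(\lambda)/\tau(q\lambda)$. Then
  \begin{align}\label{eq:main}
    \exp(-E)\ =\ \sum_{n\ge0}q^{\binom n2}b_n\frac{x^n}{z^{2n}}\qquad\text{and}\qquad
    \sum_{n\ge0}F_n\frac{x^n}{n!^2}\ =\
    \Bigg(\sum_{n\ge0}q^{\binom n2}b_n\frac{x^n}{z^{2n}}\Bigg)^{-z}.
  \end{align}
\end{theorem}
\begin{proof}
  Take $\omega=1$. By Lemma~\ref{lem:inverse} and Theorem~\ref{thm:matchable} we have
  $P_1=\sum_nb_n\lambda^n=\sum_nq^{\binom n2}b_nX^nY^n$. This means that
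  \begin{align}\label{eq:pn}
    p_n\ :=\ \sum_G(-1)^{k(G)}z^{|G|}\ =\ n!^2\,q^{\binom n2}\,b_n\,,
  \end{align}
  where $G$ runs over the face graphs with $n$ nodes in each layer. So the first identity
  is~\eqref{eq:exp} for $t=-1$. For $t=z$ the left side of~\eqref{eq:exp} counts faces by dimension.
  As $\exp(zE)=\exp(-E)^{-z}$, the second identity follows.
\end{proof}

For computations we can avoid the sum over partitions. Write $[k]:=1+q+\dots+q^{k-1}$.

\begin{corollary}\label{cor:rec}
  Start with $h_1=p_0=F_0=1$. Then $F_n$ is determined by the recurrences
  \begin{align*}
    h_n\ &=\ \sum_{k=1}^{n-1}\binom{n-1}{k}\binom{n-2}{k-1}\,q^{k(n-k-1)}\,[k]^2\,h_k\,h_{n-k}
    &&(n\ge2),\\
    p_n\ &=\ -\sum_{k=1}^{n}\binom nk\binom{n-1}{k-1}\,q^{k(n-k)}\,z^{2k-1}\,[k]\,h_k\,p_{n-k}
    &&(n\ge1),\\
    n\,F_n\ &=\ -\sum_{k=1}^n\binom nk^2(n-k+kz)\,z^{-2k}\,p_k\,F_{n-k}&&(n\ge1).
  \end{align*}
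  In particular, the $f$-vector of $\B_n$ can be computed in time polynomial in $n$.
\end{corollary}
\begin{proof}
  Define $h_n$ by $\log\tau=\sum_{n\ge1}q^{-\binom n2}z^{2n-2}h_n\lambda^n/n!^2$, and let
  $r:=D^2\log\tau$. The logarithmic derivative of Theorem~\ref{thm:toda} is
  \begin{align*}
    Dr-r\ =\ r\cdot D\big(\log\tau(q\lambda)+\log\tau(\lambda/q)-2\log\tau(\lambda)\big)\,.
  \end{align*}
  Since $q^k+q^{-k}-2=q^{-k}z^2[k]^2$, comparing coefficients gives the first recurrence. The other
  two arise in the same way from the logarithmic derivatives of $\tau(\lambda)/\tau(q\lambda)$ and of
  the second identity in~\eqref{eq:main}.

  We need $O(n^2)$ operations on integer Laurent polynomials in $z$. As $p_n$, $F_n$ and $m_n$ are
  signed or unsigned counts of subgraphs of $K_{n,n}$, their degrees are at most $n^2$ and their
  coefficients are at most $2^{n^2}$ in absolute value. The coefficients of $h_n$ are non-negative,
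  and $m_n$ satisfies the second recurrence without the sign. So the same bounds hold for $h_n$.
\end{proof}

The first recurrence only restates the Toda equation, and we claim no novelty for it. It is also the
point of contact with~\cite{Pak}. By~\eqref{eq:lax} the polynomial $z^{2n-2}h_n$ counts the graphs in
$\mathcal L$ with layers of sizes $n$ and $n-1$, and these are the supports of the faces of the
polytope studied there.

The weights in Lemma~\ref{lem:inverse} allow us to count chains of faces. For $s\ge1$ let
\begin{align*}
  Z_s\ :=\ \sum_{n\ge0}\frac{x^n}{n!^2}\sum_{G_1\subseteq\dots\subseteq G_s}\
  \prod_{i=1}^st_i^{k(G_i)}z_i^{|G_i|}\,,
\end{align*}
where the $G_i$ are face graphs with $n$ nodes in each layer. If we put $t_i=z_i$ and divide $x$ by
$(z_1\cdots z_s)^2$, then $z_i$ records the dimension of $G_i$. So these series contain the flag
vector of $\B_n$.

\begin{corollary}\label{cor:flags}
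  Let $q=1+z_s$, and let $\Theta$ multiply the coefficient of $x^n$ by $q^{\binom n2}$. Then
  \begin{align*}
    Z_1\ =\ \Big(\Theta\,\frac{\tau(x)}{\tau(qx)}\Big)^{-t_1}\qquad\text{and}\qquad
    Z_s\ =\ \Big(\Theta\,\frac1{\Theta\widetilde Z_{s-1}}\Big)^{-t_s}\quad\text{for }s\ge2\,,
  \end{align*}
  where $\widetilde Z_{s-1}$ arises from $Z_{s-1}$ by substituting $qx$ for $x$ and $z_{s-1}z_s/q$ for
  $z_{s-1}$.
\end{corollary}
\begin{proof}
  The case $s=1$ follows from~\eqref{eq:exp} and~\eqref{eq:pn}. For $s\ge2$ let $\omega(G)$ be the
  sum of $\prod_{i<s}t_i^{k(G_i)}z_i^{|G_i|}$ over all chains
  $G_1\subseteq\dots\subseteq G_{s-1}\subseteq G$. Such a chain consists of one chain in each block of
  $G$, so $\omega$ is a weight. Take $z=z_s$. The sum of $z^{|G|}$ over all $G\supseteq G_{s-1}$ is
  $q^{n^2}(z/q)^{|G_{s-1}|}$. Writing $x$ for $\lambda$, we get $M_\omega=\Theta\widetilde Z_{s-1}$.
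  The series $\Theta P_\omega$ is $Z_s$ at $t_s=-1$, and $\log Z_s$ is proportional to $t_s$ by the
  exponential formula. Now use Lemma~\ref{lem:inverse}.
\end{proof}

\section{Face Numbers for Large $n$}
\label{sec:asymptotics}

\subsection{Faces of small dimension}

We define positive rational numbers $a_r$ and $\gamma_d$ by
\begin{align}\label{eq:gamma}
  a_r\ :=\ \frac{(6r-3)!!}{9^r\,(2r)!}\,,\qquad\qquad
  \sum_{d\ge2}\gamma_d\,t^{d-1}\ :=\ -\log\Big(1-\sum_{r\ge1}a_rt^r\Big)\,.
\end{align}
We will show that $\gamma_d$ is the leading coefficient of $E_d$ at its pole $x=1$.

Put $q=e^\beta$ and $w=\beta^2\lambda$, so that $D=w\,\frac d{dw}$. Let $T$ be the power series in $w$
with $T=we^T$. Then $D=\frac T{1-T}\frac d{dT}$. The \emph{order} of an element of the ring
$\Lambda:=\Q[T,(1-T)^{-1}]$ is the order of its pole at $T=1$. The operator $D$ preserves $\Lambda$
and raises any positive order by exactly $2$. Expansions like the following one are well known for
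Hurwitz numbers, see~\cite{DYZ}.

\begin{lemma}\label{lem:genus}
  There are $\Psi_r\in\Lambda$ of order less than $3r$ such that
  \begin{align*}
    \frac{\tau(q^{-1/2}\lambda)}{\tau(q^{1/2}\lambda)}\ =\
    \exp\Big(-\frac{T-T^2/2}{\beta}\Big)\,\Psi(T)\,,\qquad\qquad
    \Psi\ =\ 1+\sum_{r\ge1}\beta^r\Psi_r\,.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $u:=\beta^2D^2\log\tau$ and $\Omega:=\sinh(\beta D/2)/(\beta D/2)=1+\beta^2D^2/24+\cdots$.
  Theorem~\ref{thm:toda} says that $u=w\exp(\Omega^2u)$. Hence $u=\sum_{i\ge0}\beta^{2i}u_i$ with
  power series $u_i$ in $w$, and $u_0=T$.

  We claim that $D^ju_i$ lies in $\Lambda$ and has order at most $5i+2j-1$ for $(i,j)\ne(0,0)$. This
  is clear for $i=0$. For $i\ge1$ we compare the coefficients of $\beta^{2i}$ in
  $u=T\exp(\Omega^2u-T)$. It follows that $(1-T)u_i/T$ is a linear combination of products of terms
  $D^{2j}u_l$ with $l<i$ and $j+l\ge1$, where the numbers $j+l$ add up to $i$. By induction each
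  factor has order at most $5(j+l)-j-1$. Either there are at least two factors, or there is one with
  $j\ge1$. So the product has order at most $5i-2$, and the claim follows.

  Next, $u=Du-u\,D\Omega^2u$, and $2u\,D^{2j+1}u=D\sum_{l=0}^{2j}(-1)^l(D^lu)(D^{2j-l}u)$. Hence the
  antiderivative $D^{-1}u_i$ without constant term lies in $\Lambda$. It equals $T-T^2/2$ for $i=0$,
  and it has order at most $5i-3$ for $i\ge1$. The logarithm of the quotient in the lemma is
  $-\beta^{-1}\Omega D^{-1}u$. For $i\ge1$ its coefficient of $\beta^{2i-1}$ therefore has order at
  most $5i-3<3(2i-1)$. Exponentiating proves the lemma.
\end{proof}

\begin{proposition}\label{prop:pole}
  For $d\ge2$ the series $(1-x)^{3d-3}E_d(x)$ is a polynomial, and its value at $x=1$ is $\gamma_d$.
\end{proposition}
\begin{proof}
  Let $v:=x\beta^2/z^2$, and let $\Phi$ be the quotient in Lemma~\ref{lem:genus}. Since
  $b_n=q^{n/2}\beta^{2n}[w^n]\Phi$, Theorem~\ref{thm:main} gives
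  $\exp(-E)=\sum_ne^{\beta n^2/2}v^n[w^n]\Phi$. By Lagrange inversion,
  $[w^n]\Phi=[T^n](1-T)e^{nT}\Phi$. Thus
  \begin{align*}
    \exp(-E)\ =\ \sum_{n\ge0}v^n\,[T^n]\,(1-T)\,\Psi(T)\,
    \exp\Big(-\frac T\beta+\frac{(T+\beta n)^2}{2\beta}\Big)\,.
  \end{align*}
  Let $\langle\,\cdot\,\rangle$ denote the expectation of a polynomial in a standard Gaussian variable
  $\zeta$. We apply it coefficientwise to power series in $v$ or $T$ whose coefficients are Laurent
  series in $\sqrt\beta$. For $\ell=\zeta\sqrt\beta$ we have
  $\langle e^{\ell(n+T/\beta)}\rangle=e^{(T+\beta n)^2/(2\beta)}$. So we can sum over $n$ and get
  \begin{align*}
    \exp(-E)\ =\ \Big\langle(1-ve^\ell)\,\Psi(ve^\ell)\,
    \exp\big(-ve^\ell(1-\ell)/\beta\big)\Big\rangle\,.
  \end{align*}
  Write $-e^\ell(1-\ell)=-1+\ell^2/2+\chi(\ell)$, where $\chi(\ell)=\ell^3/3+O(\ell^4)$. We remove the
  quadratic term with the identity
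  $\langle e^{v\zeta^2/2}\zeta^j\rangle=(1-v)^{-(j+1)/2}\langle\zeta^j\rangle$. With $s:=1-v$ and
  $\varepsilon:=(\beta/s^3)^{1/2}$ the result is
  \begin{align}\label{eq:gauss}
    \exp(-E)\ =\ e^{-v/\beta}\,\sqrt s\;
    \Big\langle\frac{1-ve^\ell}{s}\cdot\Psi(ve^\ell)\cdot e^{v\chi(\ell)/\beta}\Big\rangle\,,
    \qquad\text{where now }\ell=\varepsilon s\zeta\,.
  \end{align}

  Each of the three factors in the bracket is a power series in $\varepsilon$ with constant term $1$
  and coefficients in $\Q[s,\zeta]$. At $s=0$ the first factor is $1-\varepsilon\zeta$ and the third
  is $e^{\varepsilon\zeta^3/3}$. The second is $1$ at $s=0$, because $\beta^r=\varepsilon^{2r}s^{3r}$
  and $\Psi_r$ has order less than $3r$. By symmetry only even powers of $\varepsilon$ survive in the
  expectation. For $r\ge1$,
  \begin{align*}
    [\varepsilon^{2r}]\,\big\langle(1-\varepsilon\zeta)e^{\varepsilon\zeta^3/3}\big\rangle\ =\
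    \frac{(6r-1)!!}{3^{2r}(2r)!}-\frac{(6r-3)!!}{3^{2r-1}(2r-1)!}\ =\ -a_r\,.
  \end{align*}
  Taking logarithms in~\eqref{eq:gauss}, we find polynomials $Q_r$ with $Q_r(0)=\gamma_{r+1}$ and
  \begin{align*}
    E\ =\ \frac v\beta-\frac12\log s+\sum_{r\ge1}\beta^r\,\frac{Q_r(s)}{s^{3r}}\,.
  \end{align*}
  It remains to expand in $z$. We have $\beta=z+O(z^2)$ and
  $s=(1-x)\big(1+\frac x{1-x}(1-\beta^2/z^2)\big)$, where $1-\beta^2/z^2=O(z)$. So each additional
  power of $z$ raises the order of the pole at $x=1$ by at most one. Hence the coefficient $E_d$ of
  $z^{d-1}$ lies in $\Q[x,(1-x)^{-1}]$, and its most singular term is $Q_{d-1}(0)(1-x)^{3-3d}$.
\end{proof}

To let $d$ grow with $n$ we need bounds that are uniform in $d$. Put $y:=1/(1-x)$, and write
$\preceq$ for coefficientwise comparison.

\begin{lemma}\label{lem:kernel}
  For $d\ge2$ we have $\gamma_d\,x^{4d-4}y^{3d-3}\preceq E_d\preceq\gamma_d\,y^{3d-3}$.
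\end{lemma}
\begin{proof}
  Consider a connected cubic multigraph with $2d-2$ nodes, not necessarily bipartite, in which each
  node is colored upper or lower. Call an edge \emph{even} if its ends have the same color, and
  \emph{odd} otherwise. The multigraph is a \emph{kernel} if subdividing each even edge once gives a
  face multigraph. Let $\gamma$ be the sum of $1/|\Aut K|$ over the isomorphism classes of kernels
  $K$, where automorphisms act on half-edges and preserve colors.

  Suppose that a kernel has $p$ upper and $p'$ lower nodes, with $t$ and $t'$ even edges among them.
  Then $3p-2t=3p'-2t'$ and $p+t'=p'+t$. So $p=p'=d-1$ and $t=t'$. The subdividing nodes on a cycle of
  even edges would form an obstruction. Hence the even edges form a forest, and $t\le d-2$.

  Assign an integer $j\ge0$ to each of the $3d-3$ edges. Replace an odd edge by a path of length
  $2j+1$ and an even edge by a path of length $2j$, where length $0$ means contraction. These are
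  reductions or their inverses. So we get a connected face multigraph of dimension $d$, with
  $d-1-t+\sum j$ nodes in each layer.

  The series $E_d$ counts isomorphism classes of connected face graphs $G$ with weight $1/|\Aut G|$.
  If all $j$ are positive, then the graph is simple, and it determines the kernel and the numbers
  $j$. Thus each kernel $K$ contributes at least $x^{4d-4-t}y^{3d-3}/|\Aut K|$ to $E_d$.

  Conversely, let $G$ be a connected face graph of dimension $d$. Suppress its nodes of degree $2$,
  and expand each node of degree at least $4$ into a cubic tree of even edges with $j=0$. This gives
  a kernel, and $G$ together with a choice of these trees is the same as a kernel with an assignment
  that produces $G$. There is at least one choice. So $E_d$ is at most the sum of
  $x^{d-1-t}y^{3d-3}/|\Aut K|$ over all kernels.

  The coefficients of $y^{3d-3}$ increase. Hence the claim holds with $\gamma$ in place of $\gamma_d$.
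  Letting $x\to1$ and using Proposition~\ref{prop:pole} we see that $\gamma=\gamma_d$.
\end{proof}

We use the following case of a theorem of Bender~\cite{Be}. If positive numbers $\alpha_r$ satisfy
$\alpha_{r-1}=o(\alpha_r)$ and $\sum_{j=1}^{r-1}\alpha_j\alpha_{r-j}=O(\alpha_{r-1})$, and $\psi$ is
analytic at $0$, then
$[t^r]\,\psi\big(\sum_{j\ge1}\alpha_jt^j\big)=\psi'(0)\alpha_r+O(\alpha_{r-1})$. The hypotheses hold
if $\alpha_r$ is asymptotic to a constant times $6^rr!$ times a power of $r$. By Stirling's formula
$a_r\sim6^rr!/(12\pi r^2)$. So $\gamma_d\sim a_{d-1}$, and Bender's theorem applies to the $\gamma_d$
as well.

\begin{theorem}\label{thm:small}
  Uniformly for $2\le d\le n/10$,
  \begin{align*}
    f_d(\B_n)\ =\ e\,\gamma_d\;n!^2\,\frac{n^{3d-4}}{(3d-4)!}\;\exp\big(O(d^2/n)\big)\,.
  \end{align*}
\end{theorem}
\begin{proof}
  By~\eqref{eq:exp} we have
  \begin{align}\label{eq:fixed}
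    f_d(\B_n)\ =\ n!^2\,[x^n]\,e^x\,[z^d]\exp\Big(\sum_{k\ge1}z^kE_k\Big)\,.
  \end{align}
  For the lower bound we keep only the term $E_d$. Lemma~\ref{lem:kernel} and Jensen's inequality for
  the Poisson distribution with mean $1$ give
  \begin{align*}
    \frac{f_d(\B_n)}{n!^2}\ \ge\ \gamma_d\sum_{j\ge0}\frac1{j!}\,
    \frac{\max(n-j-4d,0)^{3d-4}}{(3d-4)!}\ \ge\ e\,\gamma_d\,\frac{(n-1-4d)^{3d-4}}{(3d-4)!}\,.
  \end{align*}
  For the upper bound we use Lemma~\ref{lem:kernel} and $E_1\preceq y$. A product of total dimension
  $d$ with $a$ factors $E_1$ and $b$ other factors then leads to the power $y^{3d-2a-3b}$. If
  $a+b\ge2$, this is $\preceq y^{3d-4}$. The constants in front of these powers add up to at most
  $[t^d]\exp(t+\sum_{k\ge2}\gamma_kt^k)$, which is $O(\gamma_d)$ by Bender's theorem. Hence
  \begin{align*}
    \frac{f_d(\B_n)}{n!^2}\ \le\ e\,\gamma_d\binom{n+3d-4}{3d-4}
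    +O(\gamma_d)\binom{n+3d-5}{3d-5}\,.
  \end{align*}
  The second summand is $O(d/n)$ times the first. So both bounds have the stated form.
\end{proof}
For $d=1$, equation~\eqref{eq:fixed} gives $f_1(\B_n)\sim e\,n!^2/(2n)$.

\subsection{Faces of linear dimension}

Fix $c>2$. In this subsection $d=(c-2)n+O(1)$, so that a connected face graph of dimension $d$ has
$m:=2n+d-1=cn+O(1)$ edges. Let $\varphi(t):=e^t-1-t$, and let $\xi>0$ solve
$\xi\varphi'(\xi)=c\,\varphi(\xi)$. The distribution with generating function
$\varphi(\xi t)/\varphi(\xi)$ has mean $c$. Let $\sigma^2$ be its variance, and put
\begin{align*}
  \nu\ :=\ \frac{\xi}{e^\xi-1}\ =\ \frac{\xi^2}{c\,\varphi(\xi)}\,,\qquad
  \rho\ :=\ \nu^2e^\xi\ =\ \Big(\frac{\xi/2}{\sinh(\xi/2)}\Big)^2,\qquad
  A(n,m)\ :=\ \frac{m!\,\varphi(\xi)^{2n}}{2\pi\sigma^2n\,\xi^{2m}}\,.
\end{align*}
Note that $\nu,\rho<1$, and that $A(n+a,m+b)/A(n,m)$ has order $n^b$ for fixed integers $a$ and $b$.

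\begin{theorem}[Frieze~\cite{Fr}]\label{thm:frieze}
  Let $c>2$ be constant. Choose a bipartite graph with $n$ nodes in each layer, $\lfloor cn\rfloor$
  edges, and minimum degree at least $2$ uniformly at random. The probability that it has a perfect
  matching tends to $1$ as $n\to\infty$.
\end{theorem}

\begin{proposition}\label{prop:connected}
  $\displaystyle\kappa(n,d)\ \sim\ \frac{1-\rho}{\sqrt{1-\nu^2}}\,
  \exp\Big(\rho-\frac{\nu^2}2-\frac{\nu^2e^{2\xi}}2\Big)\,A(n,m)$.
\end{proposition}
\begin{proof}
  Let $G$ be a uniformly random bipartite multigraph with $n$ nodes in each layer, $m$ labeled edges,
  and minimum degree at least $2$. There are $(m!\,[t^m]\varphi^n)^2$ of these. By the local limit
  theorem this number is asymptotic to $m!\,A(n,m)$. Each simple graph occurs $m!$ times. So we need
  the probability that $G$ is simple and has no obstruction.

  \emph{Short cycles.} Take a fixed disjoint union of cycles with $J$ nodes in each layer, and mark
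  $J_1$ of its upper and $J_2$ of its lower nodes. The expected number of its embeddings into $G$ in
  which the marked nodes have degree $2$ is
  \begin{align*}
    \frac{n!^2}{(n-J)!^2}\,\frac{(m-2J)!}{m!}\prod_{i=1,2}
    \frac{[t^{m-2J}]\,e^{(J-J_i)t}\varphi^{n-J}}{[t^m]\,\varphi^n}
    \ \longrightarrow\ \nu^{2J}e^{(2J-J_1-J_2)\xi}\,.
  \end{align*}
  By the same computation a fixed union of cycles with more edges than nodes has $O(1/n)$ expected
  embeddings. Call a cycle \emph{thin} if all its upper nodes or all its lower nodes have degree $2$
  in $G$. Fix an integer $s_0$. By the method of moments~\cite[Sec.~6.1]{JLR}, the number of cycles of
  length $2$ and the numbers of thin cycles of length $2j$ for $2\le j\le s_0$ converge to independent
  Poisson variables. Their means are $\nu^2e^{2\xi}/2$ and $(2\rho^j-\nu^{2j})/(2j)$. As
  $s_0\to\infty$, the probability that all these variables vanish tends to the constant in the
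  proposition. A short thin cycle gives an obstruction. It remains to show that other obstructions
  do not matter.

  \emph{Small obstructions.} If $S$ is an inclusion minimal obstruction, then $|\N(S)|=|S|$, and every
  node of $\N(S)$ is joined to $S$ by at least two edges. The expected number of sets $S\subseteq U$
  with these two properties that have $s$ nodes and meet $j=2s+i$ edges is
  \begin{align*}
    x_{s,i}\ =\ \binom ns^2\binom mj^{-1}\big([t^j]\varphi^s\big)^2\;
    \frac{[t^{m-j}]\varphi^{n-s}\cdot[t^{m-j}]e^{st}\varphi^{n-s}}{([t^m]\varphi^n)^2}\,.
  \end{align*}
  For $s\le n/2$ the local limit theorem bounds the last fraction by
  $O(e^{s\xi}\xi^{2j}\varphi(\xi)^{-2s})$, uniformly in $s$ and $j$. Choose $B$ so large that
  $\theta:=\rho\,(1+1/B)^2e^{2\xi/\sqrt B}<1$, and assume $j\le m/(B+1)$. We have
  \begin{align*}
    [t^j]\varphi^s\ \le\ \frac{s^i}{2^s\,i!}\,,\qquad
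    \binom mj\ \ge\ B^i\binom m{2s}\,,\qquad
    \binom ns^2\binom m{2s}^{-1}\ \le\ \Big(\frac{2n}{m-2s}\Big)^{2s},
  \end{align*}
  where the first bound comes from $\varphi\preceq t^2e^t/2$. Hence
  \begin{align*}
    x_{s,i}\ =\ O\Big(\rho^s\,(1+1/B)^{2s}\,\frac{(s\xi)^{2i}}{B^i\,i!^2}\Big)\,,
  \end{align*}
  and the sum over these $i$ is $O(\theta^s)$. For $s\le s_0$ and $i\ge1$ the second bound improves by
  a factor of order $n$, so these terms add up to $O(1/n)$. For $i=0$ the edges at $S$ form thin
  cycles.

  The sum of the squared degrees of $G$ has expectation $O(n)$. By the inequalities of Markov and
  Cauchy--Schwarz, with probability $1-O(\eta)$ no set of at most $\eta n$ nodes meets more than
  $m/(B+1)$ edges. So for fixed $0<\eta<1/2$ the probability that $G$ has an obstruction of size at
  most $\eta n$ in some layer, but no thin cycle of length at most $2s_0$, is
  $O(\eta+\theta^{s_0})+o(1)$. Passing to the other layer, this also covers obstructions of size at
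  least $(1-\eta)n$.

  \emph{Perfect matchings.} From now on we count simple graphs of minimum degree at least $2$. Let
  $N(n,m)$ be the number of those that are not matchable. We claim that $N(n,m)=o(A(n,m))$ whenever
  $m=cn+O(1)$. For $m=\lfloor cn\rfloor$ this follows from Theorem~\ref{thm:frieze}. Replacing an edge
  by a path of length $3$ does not create a perfect matching. Neither does adding an edge, except
  for at most $(n+1)^2/4$ positions that are determined by a set violating Hall's condition. Double
  counting gives, for large $n$,
  \begin{align*}
    N(n+1,m+2)\ \ge\ \frac{m(n+1)^2}{m+2}\,N(n,m)\,,\qquad
    N(n,m+1)\ \ge\ \frac{n^2}{2(m+1)}\,N(n,m)\,.
  \end{align*}
  So each of these steps lowers $N/A$ by at most a constant factor. As $c>2$, a bounded number of
  steps leads to a pair $(n',\lfloor cn'\rfloor)$. This proves the claim.

  \emph{The remaining obstructions.} Suppose that $S\subseteq U$ is an obstruction with
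  $\eta n\le|S|\le(1-\eta)n$. Choose $T\supseteq\N(S)$ with $|T|=|S|$. Join a new upper node to two
  nodes of $T$, and a new lower node to two nodes of $U\setminus S$. The number of choices has order
  $n^4$. The new graph violates Hall's condition, and it determines the old one. Hence the number of
  graphs with such an obstruction is $O(n^{-4}N(n+1,m+4))=o(A(n,m))$.

  Letting $\eta\to0$ and $s_0\to\infty$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:linear}
  Let $c>2$ be fixed, $d=(c-2)n+O(1)$, and $m=2n+d-1$. Then
  \begin{align*}
    f_d(\B_n)\ \sim\ \frac{1-\rho}{\sqrt{1-\nu^2}}\,
    \exp\Big(\rho+\frac{\nu^2}2-\frac{\nu^2e^{2\xi}}2\Big)\,
    \frac{m!\,(e^\xi-1-\xi)^{2n}}{2\pi\sigma^2n\;\xi^{2m}}\,.
  \end{align*}
\end{theorem}
\begin{proof}
  We have to show that $f_d(\B_n)\sim e^{\nu^2}\kappa(n,d)$. Let $G$ be a face graph of dimension $d$
  whose components have $n_1\ge\dots\ge n_k$ upper nodes, where $k\ge2$. There are
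  $C(G):=(k-1)!\prod n_i^2$ circular connections of all its components. Each is a connected face
  graph of dimension $d+1$, and its face has at most $m+1$ facets. By
  Proposition~\ref{prop:connected},
  \begin{align*}
    \sum_GC(G)\ \le\ (m+1)\,\kappa(n,d+1)\ =\ O(n^2)\,\kappa(n,d)\,.
  \end{align*}
  So for any constant $B$ only $O(\kappa(n,d)/B)$ of these graphs have $C(G)>Bn^2$. For the others,
  $n_1\ge n/k$ implies that $s:=n-n_1$ is bounded in terms of $B$.

  For fixed $s$ the number of graphs whose small components have total dimension $d'$ is
  $\binom ns^2f_{d'}(\B_s)\,\kappa(n-s,d-d')$. By Proposition~\ref{prop:connected} this is
  $O(n^{-d'})\kappa(n,d)$, and for $d'=0$ it is asymptotic to $\kappa(n,d)\,\nu^{2s}/s!$. Now sum over
  $s\ge0$ and let $B\to\infty$.
\end{proof}

\subsection{Faces of large dimension}

Here an elementary argument suffices. We keep the notation $m=2n+d-1$.

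\begin{theorem}\label{thm:large}
  The ratio $f_d(\B_n)/\binom{n^2}m$ is non-decreasing in $d$ for $0\le d\le(n-1)^2$. It equals
  $1-O(n^2e^{-m/(2n)})$ for $d\ge5n\log n$. For large $n$ the $f$-vector of $\B_n$ is unimodal, with a
  maximum at $d=\lceil n^2/2\rceil-2n+1$.
\end{theorem}
\begin{proof}
  Let $G$ be a face graph of dimension $d$ whose components have $n_1,\ldots,n_k$ upper nodes. It has
  $m-k+1$ edges. We can add an edge inside a component, or connect two or three components
  circularly. Since $n_i^2n_j^2\ge2n_in_j-1$, the number of $(d+1)$-faces obtained is at least
  \begin{align*}
    \sum_in_i^2-(m-k+1)+\sum_{i<j}n_i^2n_j^2+2\binom k3\ \ge\
    n^2-m+2\binom k3-\binom{k-1}2\ \ge\ n^2-m\,.
  \end{align*}
  A $(d+1)$-face has at most $m+1$ facets. Thus $(m+1)f_{d+1}\ge(n^2-m)f_d$, which is the first claim.
  In particular the ratio is at most its last value, which is $1$.

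  A uniformly random graph with $m$ edges has an obstruction with probability at most
  $\sum_{s=1}^{n-1}\binom ns^2e^{-ms(n-s)/n^2}\le2\sum_{s\ge1}(n^2e^{-m/(2n)})^s$. This gives the
  second claim.

  For $m<n^2/2$ the first claim gives $f_{d+1}\ge f_d$. For $m\ge n^2/2$ we have
  $\binom{n^2}{m+1}\le(1-n^{-2})\binom{n^2}m$, while the error in the second claim is exponentially
  small. So $f_{d+1}<f_d$ for large $n$.
\end{proof}

\section{Small Cases}

For $n=3,4,5$ our formulas give the following vectors $(f_0,\ldots,f_{(n-1)^2})$.
\begin{align*}
  \B_3:\quad&(6,\ 15,\ 18,\ 9,\ 1)\\
  \B_4:\quad&(24,\ 240,\ 978,\ 1968,\ 2176,\ 1392,\ 528,\ 120,\ 16,\ 1)\\
  \B_5:\quad&(120,\ 5040,\ 50250,\ 233400,\ 631700,\ 1113700,\ 1367040,\ 1220550,\\
  &\qquad 817150,\ 419225,\ 167200,\ 52120,\ 12600,\ 2300,\ 300,\ 25,\ 1)
\end{align*}
For total numbers it suffices to run the recurrences with $z=1$. Table~\ref{tab:totals} shows the
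first values.

\begin{table}[ht]
  \centering
  \begin{tabular}{r|rrrrrr}
    $n$ & 1 & 2 & 3 & 4 & 5 & 6\\
    \midrule
    matchable graphs & 1 & 7 & 247 & 37823 & 23191071 & 54812742655\\
    connected face graphs & 1 & 1 & 34 & 6785 & 5911726 & 19771318252\\
    non-empty faces of $\B_n$ & 1 & 3 & 49 & 7443 & 6092721 & 19989171033
  \end{tabular}
  \medskip
  \caption{Total numbers of graphs and faces.}
  \label{tab:totals}
\end{table}

For fixed $d$, equations~\eqref{eq:gauss} and~\eqref{eq:fixed} produce a closed formula that is valid
for all $n$. For example, $\Psi_1=-T/(24(1-T)^2)$ leads to $E_2=x^3(3-2x)/(6(1-x)^3)$. This agrees
with a direct count of the graphs formed by three paths of odd length between two nodes. Hence
\begin{align*}
  f_2(\B_n)\ =\ n!^2\,[x^n]\;e^x\Big(\frac{x^3(3-2x)}{6(1-x)^3}
  +\frac{\big(x+\log(1-x)\big)^2}{8}\Big)\,,
\end{align*}
which takes the values $18$, $978$ and $50250$ listed above.

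\end{document}
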